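\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RA}{\R^2\rtimes_A\R}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\sol}{\mathrm{Sol}_3}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The half-space theorem in metric Lie groups]{An elementary proof of the half-space theorem in metric Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the half-space theorem of Daniel, Meeks and Rosenberg for constant mean curvature surfaces lying on one side of a normal $\R^2$ subgroup of a simply-connected three-dimensional metric Lie group. The barriers are the explicit surfaces $t^nr=\mathrm{const}$, where $t$ is the height above the subgroup and $r$ is the polar radius in the flat plane at height $t$. One computation covers all the groups and all three parts of the theorem, and the only analytic tool is the maximum principle.
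\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Which proper surfaces of constant mean curvature can lie on one side of a given one? The model answer is due to Hoffman and Meeks~\cite{HM}: {\em the only connected, properly immersed minimal surfaces in a half-space of $\R^3$ are planes.} Analogous results were found for horospheres in $\HH^3$~\cite{RR}, for horocylinders in $\HH^2\times\R$~\cite{HRS} and in $\widetilde{\mathrm{PSL}}(2,\R)$~\cite{Pen}, for vertical planes in $\nil$~\cite{DH}, and for the flat minimal foliation of $\sol$~\cite{DMR1}. Daniel, Meeks and Rosenberg~\cite{DMR} placed these results in a single theorem about Lie groups. The purpose of this note is to give an elementary proof of that theorem.

By a {\em metric Lie group} we mean a simply-connected three-dimensional Lie group with a left-invariant Riemannian metric. An {\em $H$-surface} is a connected surface without boundary whose mean curvature vector $\bH$ has constant length $H\geq0$. If such a surface separates the ambient space and $H>0$, its {\em mean convex side} is the closure of the complementary component into which $\bH$ points.

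\begin{theorem}[{\cite[Theorem 1.1]{DMR}}]\label{main}
Let $X$ be a metric Lie group, let $F$ be a coset of a normal subgroup isomorphic to $\R^2$, and let $H_0\geq0$ be the (constant) mean curvature of $F$. Let $\cS$ be a properly immersed $H$-surface in $X$ for which one of the following holds.
\begin{enumerate}
\item\label{it1} $H=H_0=0$ and $\cS$ is disjoint from $F$.
\item\label{it2} $H_0>0$, $H\leq H_0$ and $\cS$ lies on the mean convex side of $F$.
\item\label{it3} $H\geq H_0>0$, $\cS$ is embedded and $F$ lies on the mean convex side of $\cS$.
\end{enumerate}
Then $\cS$ is a left translate of $F$, and consequently $H=H_0$.
\end{theorem}

The number $H_0$ is the critical mean curvature $H_0(X)$ of~\cite{DMR}; we only need that it is the mean curvature of $F$.

The proof in~\cite{DMR}, which relies on~\cite{DMR1} for item~\ref{it1}, obtains barriers by solving a sequence of Plateau-type problems. Curvature estimates for stable surfaces and area bounds give a limit surface, which is shown to be parabolic and is then controlled by a bounded subharmonic function. Mazet's independent and more general theorem~\cite{Maz} also rests on the construction of stable surfaces and on parabolicity. None of these steps is needed below. We minimize the function $t\,\max(1,r)^{1/n}$ on $\cS$ for large $n$ and compare mean curvatures at the minimum point.

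The closest earlier work is that of Alex~\cite{Al}, who treated vertical planes in $\nil$. He replaced the catenoids of Hoffman and Meeks by explicit coordinate surfaces of revolution whose mean curvature merely has the right sign, an idea that he traces to Bergner and to Sa~Earp and Toubiana. We use the same idea, and in $\nil$ our function $r$ is his radius. What we add is a family of barriers that works in every group $\RA$ and for either sign of the mean curvature of $F$, together with a short computation that avoids the Levi-Civita connection. This includes the horocylinders of $\widetilde{\mathrm{PSL}}(2,\R)$, for which the arXiv version of~\cite{Al} reports that such barriers had not been found.

Two further ideas are borrowed. Adding a concave function of the height to $\log r$ is suggested by the superharmonic function $\log r-x_3^2$ of Collin, Kusner, Meeks and Rosenberg~\cite{CKMR}, and by the use of $1/x_3$ at small heights in~\cite{DMR1,DMR}. Perturbing a function so that it attains its infimum is the device behind Omori's maximum principle~\cite{Om}. For a different recent proof in $\R^3$, based on the distance function to the surface, see Colding and Minicozzi~\cite{CM}.

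Section~\ref{pre} fixes coordinates and recalls the maximum principle, and Section~\ref{sec:proof} contains the proof. The applications to the embedded Calabi-Yau problem given in~\cite{DMR} are not reproved here.

\section{Preliminaries.}\label{pre}

Let $X$ and $F$ be as in Theorem~\ref{main}. Choose a left-invariant orthonormal frame $E_1,E_2,E_3$ with $E_1,E_2$ tangent to $F$. Then $E_1,E_2$ span an abelian ideal; let $A$ be the matrix of $\mathrm{ad}\,E_3$ on this ideal. Since a simply-connected Lie group is determined by its Lie algebra, we may identify $X$ with $\RA$, that is, with $\R^2\times\R$ endowed with the product
\[
(p,t)(p',t')=(p+e^{tA}p',\,t+t').
\]
Here $E_1,E_2$ are the columns of $e^{tA}$ and $E_3=\partial_t$; see also~\cite{MP}. The left translates of $F$ are the {\em horizontal planes} $P_s=\{t=s\}$. We call the integral curves of $E_3$ {\em vertical lines}, and the words {\em above} and {\em below} refer to $t$. Either sign of $E_3$ may be chosen, and we make no assumption on the sign of
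\[
h=\tfrac12\tr A .
\]

We shall work in the global coordinates $(y,t)$, where $y=e^{-tA}p$. In them,
\begin{equation}\label{frame}
E_1=\partial_{y_1},\qquad E_2=\partial_{y_2},\qquad
E_3=\partial_t-(Ay)_1\,\partial_{y_1}-(Ay)_2\,\partial_{y_2}.
\end{equation}
Thus $y_1,y_2$ are Euclidean coordinates on {\em every} horizontal plane. The volume form is $dy_1\,dy_2\,dt$, and so
\begin{equation}\label{div}
\Div E_1=\Div E_2=0,\qquad \Div E_3=-2h .
\end{equation}

If $u$ is a smooth function with $\nabla u\neq0$, its level sets have mean curvature
\[
H_u=-\tfrac12\Div\nu\quad\text{with respect to}\quad \nu=\nabla u/|\nabla u| .
\]
Taking $u=t$, we see that the horizontal planes have mean curvature $h$ with respect to $E_3$. In particular, $H_0=|h|$.

We use two standard comparison facts. First, if the restriction of $u$ to an immersed surface $\cS$ has a local minimum at $q$, then $\nu(q)$ is normal to $\cS$ and
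\begin{equation}\label{compare}
\langle\bH,\nu\rangle\geq H_u\quad\text{at }q,
\end{equation}
because $0\leq\Delta_{\cS}u=|\nabla u|\,(\Div\nu+2\langle\bH,\nu\rangle)$ at $q$. The second is the strong maximum principle (see, for instance,~\cite{Es}):
\begin{quote}
{\em Let two embedded disks $\Sigma_1,\Sigma_2$ have the same unit normal at a common interior point, and constant mean curvatures $H_1,H_2$ for the resulting orientations. If $\Sigma_2$ lies on the side of $\Sigma_1$ into which the normal points and $H_2\leq H_1$, then the disks coincide near that point.}
\end{quote}

\section{The proof of Theorem~\ref{main}.}\label{sec:proof}

Put $r=|y|$. This is the distance to the vertical axis $\{p=0\}$ measured inside a horizontal plane, so $\log r$ is harmonic on each punctured horizontal plane. Our barriers are the surfaces $t^nr=\mathrm{const}$. It is essential that the constant $t_0$ in the next lemma does not depend on $n$.

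\begin{lemma}\label{barrier}
There is $t_0>0$, depending only on $A$, such that for every $n\geq1$ the function
\[
u=n\log t+\log r
\]
satisfies $E_3u>0$ on $\{0<t<t_0,\ r>0\}$ and $H_u>h$ on $\{0<t<t_0,\ r\geq1\}$.
\end{lemma}

\begin{proof}
Let $w=\log r$, and let a prime denote the derivative along $E_3$. By~\eqref{frame}, the function $w'=-\langle Ay,y\rangle/r^2$ is independent of $t$ and homogeneous of degree zero in $y$. The same holds for $w''$, since $y'=-Ay$ is linear in $y$. Hence there is a constant $C\geq1$ that bounds $|w'|$, $|w''|$ and $2|h|$. Set $t_0=1/(5C)$, assume $0<t<t_0$, and write $m=n/t$, so that $m>5C$. Then
\[
u'=m+w'>0,\qquad u''=-\frac mt+w'' ,
\]
which proves the first assertion.

We have $\nabla u=V+u'E_3$, where $V=r^{-2}(y_1E_1+y_2E_2)$. This field satisfies $\Div V=0$ and $V(r)=1/r$, and homogeneity gives $V(u')=0$. With $W=|\nabla u|$, we therefore get from~\eqref{div}
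\begin{gather*}
W^2=r^{-2}+(u')^2,\qquad \Delta u=u''-2hu',\\
\tfrac12\langle\nabla u,\nabla W^2\rangle=-r^{-4}-r^{-2}u'w'+(u')^2u''.
\end{gather*}
It follows that
\[
-2W^3H_u=W^2\Delta u-\tfrac12\langle\nabla u,\nabla W^2\rangle
=r^{-2}\bigl(u''+r^{-2}+u'w'\bigr)-2hu'W^2 .
\]
Adding $2hW^3$ to both sides and using $W-u'=r^{-2}/(W+u')$, we obtain
\begin{equation}\label{key}
2r^2W^3\,(h-H_u)=-\frac mt+\bigl(w''+r^{-2}\bigr)+u'w'+\frac{2hW^2}{W+u'} .
\end{equation}
Now let $r\geq1$. Then $0<u'<W\leq u'+1\leq 2m$. So each of the last two terms in~\eqref{key} is at most $CW\leq2Cm$, while $w''+r^{-2}\leq 2C\leq Cm$. The right-hand side of~\eqref{key} is thus at most $m(5C-1/t)$, which is negative.
\end{proof}

All three items of the theorem will follow from the next statement.

\begin{proposition}\label{point}
Let $\cS$ be a properly immersed $H$-surface on which $t$ is bounded below. If $\cS$ is not a horizontal plane, then there are a point $q\in\cS$ and a unit normal $N$ at $q$ such that:
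\begin{enumerate}
\item[(a)] $\langle\bH,N\rangle>h$ at $q$;
\item[(b)] $\langle N,E_3\rangle>0$, and the open vertical half-line below $q$ does not meet $\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a left translation, we may assume that $\inf_{\cS}t=\ve$, where $\ve=t_0/2$.

{\em Case 1: the infimum is attained.} At every point of $\cS$ with $t=\ve$, condition (b) holds for $N=E_3$. Suppose that (a) fails at all these points. The strong maximum principle, with $\Sigma_1\subset P_\ve$ and $\Sigma_2\subset\cS$, shows that they form an open subset of $\cS$. This subset is also closed, so $\cS\subset P_\ve$. By properness $\cS=P_\ve$, contrary to our hypothesis.

{\em Case 2: the infimum is not attained.} For $n\geq1$, let
\[
\psi_n=t\,\max(1,r)^{1/n}.
\]
The sets $\{t\geq\ve,\ \psi_n\leq c\}$ are compact and $\cS$ is proper, so $\psi_n$ attains its minimum over $\cS$ at some point $q_n$. For each fixed $x\in\cS$,
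\[
\ve<t(q_n)\leq\psi_n(q_n)\leq\psi_n(x)\longrightarrow t(x)\qquad(n\to\infty).
\]
Hence $t(q_n)\to\ve$. On the compact set $\cS\cap\{r\leq1,\ t\leq t_0\}$, the function $t$ is bounded away from $\ve$. We can therefore fix $n$ such that $q=q_n$ satisfies $t(q)<t_0$ and $r(q)>1$.

Let $u$ be the function of Lemma~\ref{barrier}. Near $q$ we have $u=n\log\psi_n$, so $u|_{\cS}$ has a local minimum at $q$. Take $N=\nu(q)$. By~\eqref{compare} and the lemma, $\langle\bH,N\rangle\geq H_u>h$ and $\langle N,E_3\rangle>0$.

Finally, the vertical line through $q$ avoids the axis. On its portion $0<t<t_0$, both $t$ and $u$ are strictly increasing, and hence so is $\psi_n=\max(t,e^{u/n})$. Every point of this line below $q$ thus has $t\leq0$ or $\psi_n<\psi_n(q)$, and in neither case can it lie on $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In items~\ref{it1} and~\ref{it2}, choose $E_3$ so that $\cS$ lies above $F$. Then $t$ is bounded below on $\cS$, and $h=H_0\geq H$. Condition (a) of Proposition~\ref{point} cannot hold at any point, so $\cS$ is a horizontal plane.

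In item~\ref{it3}, the connected, properly embedded surface $\cS$ separates $X\approx\R^3$ into two components. Let $\Omega$ be the one into which $\bH$ points, so that $F\subset\overline\Omega$. At any point of $F\cap\cS$ the two surfaces are tangent, and the mean curvature of $F$ with respect to $\bH/H$ is $\pm H_0\leq H$. By the strong maximum principle, $F\cap\cS$ is open and closed in both surfaces. Hence either $\cS=F$ or $F\subset\Omega$.

In the latter case, choose $E_3$ so that $\cS$ lies above $F$; then $h=\pm H_0$. Suppose that $\cS$ is not a horizontal plane, and take $q$ and $N$ from Proposition~\ref{point}. The open vertical half-line below $q$ meets $F$ and misses $\cS$, so it lies in $\Omega$. Since $\langle N,E_3\rangle>0$, the normal pointing into $\Omega$ at $q$ is $-N$. Therefore
\[
\langle\bH,N\rangle=-H\leq-H_0\leq h,
\]
which contradicts (a). So $\cS$ is a horizontal plane in this case too.
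\end{proof}

\begin{remark}
The proof also applies to surfaces with boundary. Let $\Sigma$ be a connected surface with nonempty boundary, properly immersed in $X$, with constant mean curvature $0\leq H\leq h$ and with $t$ bounded below. Then
\[
\inf_\Sigma t=\inf_{\partial\Sigma}t .
\]
Otherwise the minimum points in Case~1, and the points $q_n$ for large $n$ in Case~2, would be interior points. As (a) is impossible, the proof of Proposition~\ref{point} would show that $t$ is constant on $\Sigma$, a contradiction. It is a statement of this kind that is applied to graphs in a slab in~\cite[Section~4]{DMR}.
\end{remark}

\end{document}
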